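# The tree length of a stationary branching population: a sharp criterion for general branching mechanisms and an exact uniform rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi and Delmas proved that the compensated length of the genealogical tree of a stationary *quadratic* branching population converges at each fixed time, and that the limit has a càdlàg version. We treat every subcritical branching mechanism satisfying Grey's condition, with general immigration. We give a necessary and sufficient integral test for convergence, the law of the limit, and the exact order of growth when the test fails. The limit has a càdlàg version if and only if the population size has no jumps, but a modified compensation always gives a càdlàg limit when the test holds. In the quadratic model we strengthen fixed-time convergence to almost sure locally uniform convergence, and find the exact rate and constant.

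## 1. Introduction

### 1.1 The model

Consider the branching mechanism $\psi(\lambda)=b\lambda+\psi_0(\lambda)$ and the immigration mechanism $\phi$, where
$$\psi_0(\lambda)=\beta\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(dz),\qquad \phi(\lambda)=\beta_0\lambda+\int_0^\infty(1-e^{-\lambda z})\,\nu(dz).$$
Here $\beta,\beta_0\ge0$, $\int (z\wedge z^2)\,\pi(dz)<\infty$ and $\int(1\wedge z)\,\nu(dz)<\infty$. We assume throughout that
$$b>0,\qquad \phi\not\equiv0,\qquad \int_1^\infty\frac{d\lambda}{\psi(\lambda)}<\infty,\qquad \int_0^1\frac{\phi(\lambda)}{\lambda}\,d\lambda<\infty. \tag{1}$$
The third condition (Grey's) makes the numbers of ancestors finite. The fourth ensures that a stationary regime exists.

Let $\mathbb N$ be the excursion measure of the $\psi$-Lévy tree [7], let $\zeta$ be the height of the tree, and let $Y_a$ be its mass at height $a$. The function $c(r)=\mathbb N[\zeta>r]$ satisfies $\int_{c(r)}^\infty d\lambda/\psi(\lambda)=r$.

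Let $(S_t)_{t\in\mathbb R}$ be a two-sided subordinator with Laplace exponent $\phi$. Given $S$, plant trees at levels $t\in\mathbb R$ according to a Poisson measure of intensity $dS_t\,\mathbb N(d\mathcal T)$. The total mass $Z_t$ at level $t$ is a stationary continuous-state branching process with immigration, and we take its càdlàg version. Since $\mathbb E e^{-\lambda Z_0}=\exp(-\int_0^\lambda\phi/\psi)$, we have $\mathbb P(Z_0>0)>0$.

The choice $\phi=\psi'-b$ gives the *immortal-individual model* of [4, 2], in which $Z_0>0$ a.s. Its special case $\pi=0$, $b=2\beta\theta$ is the *Bi–Delmas model*.

The *families at level $a$* are the connected components of the part above level $a$ of the trees planted at or before $a$. For $a<s$, let $M_a^s$ be the number of these families that exceed level $s$. This is the number of ancestors at time $a$ of the population at time $s$. The *compensated length* is
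$$\mathcal L^s_\varepsilon=\int_\varepsilon^\infty M^s_{s-r}\,dr-G(\varepsilon)Z_s,\qquad\text{where } G(\varepsilon)=\int_\varepsilon^\infty c(r)\,dr .$$

### 1.2 Previous results

In their model, Bi and Delmas [3] proved that $\mathcal L^s_\varepsilon\to W_s$ a.s. and in $L^2$ for each fixed $s$, and that $W$ has a càdlàg version. They also computed the Laplace transform of $W_0$ and the fluctuations at a fixed time. Abraham and Delmas [1] obtained the same limit from samples of $n$ individuals, again in the quadratic case and at a fixed time.

For general $\psi$, Chen and Delmas [4] found the asymptotics of the number of ancestors, and Abraham, Delmas and He [2] computed its transition rates. To my knowledge, there is no previous convergence theorem for the compensated length outside the quadratic case, and no almost sure uniform convergence result even in that case.

There are analogous results for populations of constant size. The tree length process of Kingman's coalescent was constructed in [11]. For Beta-coalescents, a phase transition at the golden ratio appeared in [6] and was established for the total length by Kersting [8]. Below that threshold, Kersting, Schweinsberg and Wakolbinger [9] represented the fluctuations as a stable moving average. Our use of an integral against the driving noise is in the spirit of their work, but it needs no regular variation.

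### 1.3 New results

Put $G_\varepsilon(r)=G(r\vee\varepsilon)$. For $f\ge0$ on $(0,1]$, put $Q(f)=\int_0^1\psi(f(r))\,dr$. If $0<Q(f)<\infty$, let $\|f\|_\psi$ be the unique $\sigma>0$ with $Q(f/\sigma)=1$. The integral test is
$$\int_0^1\psi\Big(\int_r^\infty c(t)\,dt\Big)\,dr<\infty,\quad\text{that is,}\quad Q(G)<\infty. \tag{$\star$}$$

**Theorem 1 (sharp criterion).**

**(a)** If $(\star)$ holds, then for every $s$, $\mathcal L^s_\varepsilon$ converges a.s. to a finite limit $W_s$ as $\varepsilon\downarrow0$. For $\xi\in\mathbb R$ and $\mu\ge0$,
$$\mathbb E\,e^{i\xi W_0-\mu Z_0}=\exp\Big(-\int_0^\infty\phi(w(t))\,dt\Big),$$
where $w$ is the unique $C^1$ function from $(0,\infty)$ to $\{\operatorname{Re}z\ge0\}$ such that
$$w'=-\psi(w)-i\xi(c-w),\qquad \lim_{t\downarrow0}\big(w(t)-i\xi G(t)\big)=\mu. \tag{2}$$

**(b)** If $(\star)$ fails, then $\|G_\varepsilon\|_\psi\to\infty$. Conditionally on $Z_0>0$, the ratio $|\mathcal L^0_\varepsilon|/\|G_\varepsilon\|_\psi$ is tight in $(0,\infty)$ as $\varepsilon\downarrow0$. In particular, $\mathcal L^0_\varepsilon$ does not converge in law along any sequence $\varepsilon\downarrow 0$.

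**(c)** Suppose that $\int_1^\infty z^2(\pi+\nu)(dz)<\infty$. Then $\mathcal L^0_\varepsilon$ converges in $L^2$ if and only if $\int_0^1G(r)^2dr<\infty$.

**(d)** Suppose that $\psi$ is regularly varying at infinity with index $\alpha\in(1,2)$. Let $X$ be independent of $Z_0$, with $\mathbb Ee^{-\lambda X}=e^{\lambda^\alpha}$. Then, in law and jointly with $Z_0$,
$$\frac{\mathcal L^0_\varepsilon-W_0}{\|G-G_\varepsilon\|_\psi}\Rightarrow Z_0^{1/\alpha}X\ \text{ if $(\star)$ holds},\qquad \frac{\mathcal L^0_\varepsilon}{\|G_\varepsilon\|_\psi}\Rightarrow -Z_0^{1/\alpha}X\ \text{ otherwise}.$$

For the path properties we also use a second compensation:
$$V^s_\varepsilon=\int_\varepsilon^\infty\big(M^s_{s-r}-c(r)Z_{s-r}\big)\,dr .$$

**Theorem 2 (paths).**

**(a)** Suppose that $c(r)=O(r^{-\kappa})$ as $r\downarrow0$, for some $\kappa<2$. Under $(\star)$ this holds with $\kappa=5/3$. Then a.s. $V^s_\varepsilon$ converges, locally uniformly in $s$, to a càdlàg process $V^s$. The error is $O(\varepsilon^\eta)$ for every $\eta<1-\kappa/2$.

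**(b)** If $\pi=\nu=0$, then a.s. $\mathcal L^s_\varepsilon$ converges, locally uniformly in $s$, to a càdlàg process $W_s$.

**(c)** Suppose that $(\star)$ holds and $\pi+\nu\ne0$. Then every modification of $W$ is a.s. unbounded below in every neighbourhood of every jump time of $Z$. No càdlàg process has the finite-dimensional distributions of $W$.

**Theorem 3 (exact uniform rate).** In the Bi–Delmas model, almost surely, for every compact interval $I$ of positive length and for each choice of sign,
$$\lim_{\varepsilon\downarrow0}\ \sup_{s\in I}\ \frac{\pm(W_s-\mathcal L^s_\varepsilon)}{\sqrt{\varepsilon\log(1/\varepsilon)}}=2\sqrt{\frac{\max_{s\in I}Z_s}{\beta}} .$$

**Examples.** If $\beta>0$, then $c(r)\le1/(\beta r)$, so $(\star)$ holds for every $\pi$.

If $\psi(\lambda)\asymp\lambda^\alpha$ at infinity with $1<\alpha<2$, then $c(r)\asymp r^{-1/(\alpha-1)}$ and $G(r)\asymp r^{-(2-\alpha)/(\alpha-1)}$ near $0$. This gives three different thresholds:

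| Property | Range |
|---|---|
| Theorem 2(a) applies | $\alpha>3/2$ |
| $\mathcal L^0_\varepsilon$ converges a.s. | exactly $\alpha>(1+\sqrt5)/2$ |
| $\mathcal L^0_\varepsilon$ converges in $L^2$, given the moment assumption of Theorem 1(c) | exactly $\alpha>5/3$ |

The test also decides the boundary cases. If $\alpha=(1+\sqrt5)/2$ and $\psi(\lambda)\asymp\lambda^\alpha(\log\lambda)^p$, then $\psi(G(r))\asymp r^{-1}(\log(1/r))^{-p/(\alpha-1)}$. So $(\star)$ holds exactly when $p>\alpha-1$.

## 2. Preliminaries

Constants $C$ may change from line to line. In pathwise estimates they may be random.

### 2.1 Two standard facts

Let $\mathcal F_a$ be the σ-field generated by the forest up to level $a$.

**(F1) Branching property** [7, Section 4]. Fix $a$. Given $\mathcal F_a$, the families at level $a$, marked by their roots, form a Poisson measure of intensity $\ell^a(dx)\,\mathbb N(d\mathcal T)$. Here $\ell^a$ is a measure on level $a$ with total mass $Z_a$. Trees planted after $a$ are independent of all this. The same branching property holds for a single tree under $\mathbb N$, with $Y_a$ in place of $Z_a$.

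Moreover, $\mathbb N[Y_a]=e^{-ba}$, and $u_a(\lambda)=\mathbb N[1-e^{-\lambda Y_a}]$ satisfies $u_a(\lambda)=\lambda-\int_0^a\psi(u_r(\lambda))\,dr$. This identity extends to $\operatorname{Re}\lambda\ge0$ by analytic continuation and continuity.

**(F2) Stochastic equation** [5, 10]. From any initial time, $Z$ has the law of the solution of
$$dZ_t=\int_0^{Z_{t-}}\Lambda(dt,dy)+dA_t,\qquad dA_t=dS'_t-bZ_t\,dt, \tag{3}$$
where $\Lambda(dt,dy)=\sqrt{2\beta}\,B(dt,dy)+\int_0^\infty z\,\widetilde\Pi(dt,dy,dz)$. Here $B$ is a white noise, $\widetilde\Pi$ is a compensated Poisson measure of intensity $dt\,dy\,\pi(dz)$, and $S'$ is a subordinator with exponent $\phi$. These three noises are independent. We use (3) only for statements about the path of $Z$.

### 2.2 Elementary bounds

The function $\psi(\lambda)/\lambda$ increases from $b$ to $\infty$, and $\psi(\lambda)/\lambda^2$ is nonincreasing. We will use
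$$\psi(k\lambda)\le(k\vee k^2)\psi(\lambda),\qquad e^{-x}-1+x\ge\tfrac13(x\wedge x^2)\qquad(k,\lambda,x\ge0). \tag{4}$$
By Fubini's theorem, for $0\le\varepsilon<1$ and with $G_0=G$,
$$\int_\varepsilon^1rc(r)\,dr\le\int_0^1G_\varepsilon(r)\,dr\le Q(G_\varepsilon)/b. \tag{5}$$

Since $c'=-\psi(c)\le-bc$, we have $c(r)\le Ce^{-br}$ for $r\ge1$. By (1), $\int_0^\infty\phi(ve^{-bv})\,dv<\infty$. Hence
$$\mathbb E\Big[\int_{-\infty}^0e^{bt}Z_t\,dt\,\Big|\,S\Big]=\int_{-\infty}^0|v|e^{bv}\,dS_v<\infty\quad\text{a.s.}$$
So $s\mapsto\int_\varepsilon^\infty c(r)Z_{s-r}\,dr$ is a.s. finite and continuous.

Similarly $\int_{-\infty}^{s-1}c(s-v)\,dS_v<\infty$, so $M_a^s=0$ for $a$ near $-\infty$. The numbers $M_a^s$ are finite and nondecreasing in $a$, and they are nonincreasing and right-continuous in $s$. By dominated convergence, $s\mapsto V^s_\varepsilon$ is therefore càdlàg.

**Lemma 1.** Condition $(\star)$ implies $c(r)=O(r^{-5/3})$ as $r\downarrow0$.

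*Proof.* Monotonicity gives $r\psi(G(r))\le Q(G)$ and $c(r)\le2G(r/2)/r$. So a bound $\psi(\lambda)\ge\lambda^p/C$ for large $\lambda$ implies $c(r)=O(r^{-1-1/p})$. With $p=1$ we get $c(r)=O(r^{-2})$.

Since $\psi(\lambda)/\lambda^2$ is nonincreasing, $r=\int_{c(r)}^\infty d\lambda/\psi(\lambda)\ge c(r)/\psi(c(r))$. Thus $\psi(c(r))\ge c(r)/r\ge c(r)^{3/2}/C$ for small $r$. We can now take $p=3/2$. ∎

### 2.3 The decomposition

Put $D(a,s)=M_a^s-c(s-a)Z_a$, so that $V^s_\varepsilon=\int_{-\infty}^{s-\varepsilon}D(a,s)\,da$. Then
$$\mathcal L^s_\varepsilon=V^s_\varepsilon+U^s_\varepsilon,\qquad U^s_\varepsilon=\int_\varepsilon^\infty c(r)(Z_{s-r}-Z_s)\,dr. \tag{6}$$
Write $J(f)=\int_{(-1,0)}f(-t)\,dZ_t$. Almost surely $Z_{0-}=Z_0$, and integration by parts gives, for $\varepsilon<1$,
$$U^0_\varepsilon=U^*-J(G_\varepsilon),\qquad U^*=\int_1^\infty c(r)(Z_{-r}-Z_{-1})\,dr. \tag{7}$$
Section 3 estimates $V$, and Section 4 studies $J$.

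## 3. The Poisson part

**Lemma 2.** Let $K\in(0,\infty]$ be such that $m_K=\mathbb E[Z_0;Z_0\le K]<\infty$. For $0<\varepsilon<\varepsilon'\le\infty$,
$$\mathbb E\Big[\Big(\int_\varepsilon^{\varepsilon'}D(-r,0)\mathbf 1_{\{Z_{-r}\le K\}}\,dr\Big)^2\Big]\le2m_K\int_\varepsilon^{\varepsilon'}rc(r)\,dr .$$

*Proof.* Fix $0<t<r$ and condition on $\mathcal F_{-t}$. Split level $-t$ into classes $j\ge1$, according to the family at level $-r$ containing each point. Add a class $0$ for the trees planted after $-r$.

Let $P_j$ be the number of families at level $-t$ that are rooted in class $j$ and exceed level $0$. By (F1), the $P_j$ are independent Poisson variables, with means $x_j$, say. We have
$$M^0_{-t}=\sum_{j\ge0}P_j,\qquad M^0_{-r}=\sum_{j\ge1}\mathbf 1_{\{P_j\ge1\}}.$$
Since $D(-t,0)$ is conditionally centred,
$$0\le\mathbb E[D(-r,0)D(-t,0)\mid\mathcal F_{-t}]=\sum_{j\ge1}x_je^{-x_j}\le\sum_{j\ge1}(1-e^{-x_j})=\mathbb E[M^0_{-r}\mid\mathcal F_{-t}].$$
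Both truncation indicators are $\mathcal F_{-t}$-measurable. So the expected product of the integrands at $r$ and $t$ is at most $\mathbb E[M^0_{-r};Z_{-r}\le K]=m_Kc(r)$. Integrate over $\varepsilon<t<r<\varepsilon'$, and use Fatou's lemma if $\varepsilon'=\infty$. ∎

Set $c(\infty)=0$ and $D(a,\infty)=0$.

**Lemma 3.** For $\gamma>0$, let
$$\Xi_a=\sup_{a<s\le s'\le\infty}\frac{|D(a,s)-D(a,s')|}{(1+c(s-a))^\gamma\,\big(1+c(s-a)-c(s'-a)\big)^{1/2}} .$$
Almost surely, $a\mapsto\Xi_a$ belongs to $L^p_{\rm loc}(\mathbb R)$ for every $p<\infty$.

*Proof.* By right-continuity the supremum can be taken over a countable set, so $\Xi$ is jointly measurable.

Given $Z_a=z$, (F1) shows that $D(a,s)=\widetilde P(c(s-a))$, where $\widetilde P$ is a left-continuous compensated Poisson process of rate $z$. Round the arguments of $\widetilde P$ to integers and use the monotonicity of the Poisson process. This gives
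$$\Xi_a\le2z+\sqrt2\sup_{0\le i<j}\frac{|\widetilde P(j)-\widetilde P(i)|}{j^\gamma(j-i)^{1/2}},$$
where $i$ and $j$ are integers.

For $p\ge2$ and $n\ge1$, we have $\mathbb E|\widetilde P(n)|^p\le C(1+z)^{p/2}n^{p/2}$. If also $p>2/\gamma$, then $\sum_jj^{1-\gamma p}<\infty$. Bounding the $p$-th power of the supremum by a sum, we obtain $\mathbb E[\Xi_a^p\mid Z_a]\le C(1+Z_a)^p$. So $\Xi/(1+Z)\in L^p_{\rm loc}$ a.s. Since $Z$ is locally bounded, the lemma follows. ∎

**Proof of Theorem 2(a).** Take $s'=\infty$ in Lemma 3. For $0<s-a\le1$,
$$|D(a,s)|\le C\,\Xi_a\,(s-a)^{-\kappa(1/2+\gamma)}.$$
Choose $\gamma$ small and $p$ large. Hölder's inequality gives, a.s. for every compact $I$ and all $\varepsilon\le1$,
$$\sup_{s\in I}\int_{s-\varepsilon}^s|D(a,s)|\,da\le C\varepsilon^{1-\kappa/2-\kappa\gamma-1/p}.$$
This proves locally uniform convergence at the stated rate. The limit is càdlàg because each $s\mapsto V^s_\varepsilon$ is. The assertion about $(\star)$ is Lemma 1. ∎

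## 4. Integrals against the population size

Let $g(t,y)$ be predictable, and put $q=\mathbb E\iint\psi_0(|g|)\,dt\,dy$. If $q<\infty$, then the integral of $g$ against $\Lambda$ is a càdlàg martingale, and
$$\mathbb E\sup_t\Big|\int^t\!\!\int g\,d\Lambda\Big|\le C(\sqrt q+q). \tag{8}$$
Indeed, by (4), the Gaussian part together with the compensated jumps satisfying $|g|z\le1$ has variance at most $3q$, so Doob's inequality applies to it. The remaining compensated jumps have expected total variation at most $6q$.

**Lemma 4.** Let $f\ge0$ be nonincreasing on $(0,1]$, with $Q(f)<\infty$. Then $\int_{(-1,t]}f(-v)\,dZ_v$ has an a.s. finite limit $J(f)$ as $t\uparrow0$. Under $(\star)$, $J(G_\varepsilon)\to J(G)$ a.s.

*Proof.* Apply (8) to $g=f(-t)\mathbf 1_{\{y\le Z_{t-}\wedge K\}}$, for which $q\le KQ(f)$. This handles the martingale part on the event $\{\sup_{[-1,0]}Z\le K\}$, and $K$ is arbitrary.

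Next, $\|f\|_1\le Q(f)/b$, and Jensen's inequality gives
$$\mathbb E\exp\Big(-\lambda\int_{-1}^0f(-t)\,dS'_t\Big)=\exp\Big(-\int_0^1\phi(\lambda f(r))\,dr\Big)\ge e^{-\phi(\lambda\|f\|_1)}. \tag{9}$$
Letting $\lambda\downarrow0$ shows that the integral against $S'$ is a.s. finite. So the integral against $A$ converges absolutely.

Now assume $(\star)$. Put $J_t=\int_{(-1,t]}G(-v)\,dZ_v$ and $\omega_\varepsilon=\sup_{-\varepsilon\le t<0}|J_t-J_{-\varepsilon}|$, so that $\omega_\varepsilon\to0$ a.s. We have $dZ_t=G(-t)^{-1}dJ_t$, and $G(-t)^{-1}$ is positive, continuous and decreasing in $t$. Integration by parts gives $G(\varepsilon)|Z_{0-}-Z_{-\varepsilon}|\le\omega_\varepsilon$. Hence $|J(G)-J(G_\varepsilon)|\le2\omega_\varepsilon$. ∎

**Lemma 5.** The law of $Z_0$ has no atom in $(0,\infty)$.

*Proof.* Fix $x>0$ and let $T$ be the time that $Z$ spends at $x$ during $[0,1]$. Then $\mathbb P(Z_0=x)=\mathbb ET$. If $\beta>0$, the occupation formula gives $2\beta xT=0$.

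If $\beta=0$, Grey's condition forces $\int(z\wedge1)\,\pi(dz)=\infty$. By the Meyer–Tanaka formula, the increasing process $\sum_{0<v\le t}\mathbf 1_{\{Z_{v-}=x\}}(\Delta Z_v\wedge1)$ is finite. It has bounded jumps, so its compensator is finite too. At time $1$ this compensator is at least $xT\int(z\wedge1)\,\pi(dz)$. Hence $T=0$. ∎

**Lemma 6.** Let $f_n\ge0$ be nonincreasing on $(0,1]$, with $Q(f_n)=1$ and $f_n\to0$ pointwise. Every subsequence has a further subsequence along which
$$(Z_0,J(f_n))\Rightarrow(Z_0,X_{Z_0}).$$
Here $(X_z)_{z\ge0}$ is a Lévy process independent of $Z_0$, with $\log\mathbb Ee^{-\lambda X_1}=\lim_nQ(\lambda f_n)$ for $\lambda\ge0$. Moreover, $\mathbb P(X_{Z_0}=0,\ Z_0>0)=0$.

If $\psi$ is regularly varying at infinity with index $\alpha$, then $Q(\lambda f_n)\to\lambda^\alpha$ and the whole sequence converges.

*Proof.* **Step 1: the finite variation part vanishes.** For every $K>0$,
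$$\|f_n\|_1\le\int_0^1(f_n\wedge K)\,dr+K/\psi(K).$$
So $\|f_n\|_1\to0$. By (9), $\int f_n(-t)\,dA_t\to0$ in probability.

**Step 2: constant population size.** Let $X^n_z=\int_{-1}^0\int_0^zf_n(-t)\,\Lambda(dt,dy)$. This variable is infinitely divisible, its Lévy measure is carried by $(0,\infty)$, and
$$\log\mathbb Ee^{-\lambda X^n_z}=z\big(Q(\lambda f_n)-b\lambda\|f_n\|_1\big)\le z(\lambda\vee\lambda^2).$$
By (8), the sequence $X^n_1$ is tight. Pass to a subsequence along which it converges in law. Then $X^n_z\Rightarrow X_z$ for every $z$, where $X$ is a Lévy process without negative jumps. The displayed bound makes $e^{-\lambda X^n_1}$ uniformly integrable, which identifies the exponent of $X$. In particular, $\mathbb Ee^{-X_1}=e$.

**Step 3: freezing the population size.** For $0<\delta<1$, put
$$X^{n,\delta}=\int_{-\delta}^0\int_0^{Z_{-\delta}}f_n(-t)\,\Lambda(dt,dy).$$
We have $\int_\delta^1\psi(f_n)\,dr\le\psi(f_n(\delta))\to0$. So, by (8), the times $t\le-\delta$ contribute negligibly to $X^n_z$. The noise after $-\delta$ is independent of $Z_{-\delta}$. Hence, by stationarity,
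$$(Z_{-\delta},X^{n,\delta})\Rightarrow(Z_0,X_{Z_0})\quad\text{for each fixed }\delta.$$

The difference between the martingale part of $J(f_n)$ and $X^{n,\delta}$ has integrand
$$f_n(-t)\big(\mathbf 1_{\{y\le Z_{t-}\}}-\mathbf 1_{\{t>-\delta,\ y\le Z_{-\delta}\}}\big).$$
Multiply it by $\mathbf 1_{\{Z_{t-}\le K\}}$ for $t\le-\delta$, and by $\mathbf 1_{\{|Z_{t-}-Z_{-\delta}|\le\eta\}}$ for $t>-\delta$. This does not change the integral on the event
$$\Big\{\sup_{[-1,0]}Z\le K,\ \sup_{t\in[-\delta,0]}|Z_t-Z_{-\delta}|\le\eta\Big\}.$$
The modified integrand satisfies (8) with $q\le K\psi(f_n(\delta))+\eta$. Let $n\to\infty$, then $\delta\downarrow0$, and finally $\eta\downarrow0$ and $K\to\infty$. Since $Z$ is a.s. continuous at $0$, the claimed convergence follows.

**Step 4: no atom at zero.** If some $X_z$ with $z>0$ has an atom, then $X$ has no Gaussian part and a finite Lévy measure [12, Theorem 27.4]. Its drift is then strictly negative, because $\mathbb Ee^{-X_1}>1$. The atoms of the compound Poisson part lie in a countable set that does not depend on $z$. So in all cases $\mathbb P(X_z=0)>0$ for at most countably many $z$. Now apply Lemma 5.

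**Step 5: regular variation.** For fixed $K$ and $\lambda$, the set $\{f_n\le K\}$ contributes $o(1)$ to $Q(\lambda f_n)$, by bounded convergence. If $\psi(\lambda x)/\psi(x)\to\lambda^\alpha$ as $x\to\infty$, it follows that $Q(\lambda f_n)\to\lambda^\alpha$. ∎

## 5. Proof of Theorem 1

### Part (a): convergence

By (6), (7), Theorem 2(a) and Lemma 4,
$$\mathcal L^0_\varepsilon\to W_0=V^0+U^*-J(G)\quad\text{a.s.}$$
Stationarity gives the result for every $s$.

### Part (a): the law

For a single tree under $\mathbb N$, define $M_a^t$ as for the forest. Put
$$F_t=\exp\Big(i\xi\int_0^{(t-\varepsilon)^+}M_a^t\,da-(\mu+i\xi G(\varepsilon))Y_t\Big),\qquad w_\varepsilon(t)=\mathbb N[1-F_t].$$
We have $|F_t|\le1$, and $F_t=1$ a.e. on $\{\zeta\le t\}$. So $\operatorname{Re}w_\varepsilon\ge0$ and $|w_\varepsilon|\le2c$. The exponential formula for Poisson measures gives
$$\mathbb Ee^{i\xi\mathcal L^0_\varepsilon-\mu Z_0}=\exp\Big(-\int_0^\infty\phi(w_\varepsilon(t))\,dt\Big). \tag{10}$$

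*An equation for $w_\varepsilon$.* For $t\le\varepsilon$, we have $w_\varepsilon(t)=u_t(\mu+i\xi G(\varepsilon))$. For $t\ge\varepsilon$ and $h>0$, write $F_{t+h}=e^{i\xi\Gamma}\widetilde F$. Here $\Gamma=\int_0^hM_a^{t+h}\,da$, and $\widetilde F$ is the product of $F_t$ over the families at height $h$. By (F1), $\mathbb N[1-\widetilde F]=u_h(w_\varepsilon(t))$.

On $\{\zeta\le t+h\}$ we have $\Gamma=0$ and $\widetilde F=1$. On $\{\zeta>t+h\}$ we have $0\le\Gamma-h\le h(M_h^{t+h}-1)$, and
$$\mathbb N[M_h^{t+h}-1;\ \zeta>t+h]=e^{-bh}c(t)-c(t+h)\le h\psi(c(\varepsilon)).$$
Therefore, uniformly in $t\ge\varepsilon$,
$$w_\varepsilon(t+h)=u_h(w_\varepsilon(t))+(1-e^{i\xi h})\big(c(t+h)-u_h(w_\varepsilon(t))\big)+O(h^2).$$
So $w_\varepsilon$ is Lipschitz on $[\varepsilon,\infty)$ and satisfies the differential equation in (2) there. Combining the two ranges of $t$,
$$w_\varepsilon(t)=\mu+i\xi G_\varepsilon(t)+\int_0^t\big(i\xi\mathbf 1_{\{r>\varepsilon\}}w_\varepsilon(r)-\psi(w_\varepsilon(r))\big)\,dr. \tag{11}$$

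*A bound near zero.* For $\operatorname{Re}z\ge0$ and $y>0$, we have $|1-e^{-zy}|\le2\wedge(|z|y)$. With (4), this gives
$$|\psi'(z)|\le6\psi(|z|)/|z|,\qquad |\psi(z)|\le6\psi(|z|).$$
Put $H=1+\mu+|\xi|G$. By $(\star)$ and (4), $Q(H)<\infty$. Choose $t_0\in(0,1)$ such that $\int_0^{t_0}(|\xi|H+6\psi(H))\,dr<1$.

As long as the integral in (11) has modulus at most $1$, we have $|w_\varepsilon|\le H$. By the choice of $t_0$, that modulus cannot reach $1$ on $(0,t_0]$. Thus $|w_\varepsilon|\le H$ on $(0,t_0]$, for every $\varepsilon$.

*Passage to the limit.* By (11) and $|w_\varepsilon|\le2c$, the functions $w_\varepsilon$ are uniformly bounded and equicontinuous on compact subsets of $(0,\infty)$. By dominated convergence, every limit point as $\varepsilon\downarrow0$ solves (11) with $\varepsilon=0$, and hence solves (2).

Two solutions $w,\widetilde w$ of (2) are both bounded by $H$ near $0$, and their difference tends to $0$ there. So, for small $t$,
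$$|w-\widetilde w|(t)\le\int_0^t\big(|\xi|+6\psi(H(r))\big)\,|w-\widetilde w|(r)\,dr.$$
Gronwall's lemma gives $w=\widetilde w$ near $0$. They then agree everywhere, because $\psi$ is locally Lipschitz on $\{\operatorname{Re}z\ge0\}$. Hence $w_\varepsilon\to w$.

Finally, $|\phi(z)|\le C\phi(|z|)$ on that half-plane. The function $\phi(H)\le CH$ is integrable on $(0,t_0)$, and $\phi(2c)$ is integrable on $(t_0,\infty)$ by (1). So we can pass to the limit in (10). ∎

### Part (b)

Put $\sigma_\varepsilon=\|G_\varepsilon\|_\psi$. For fixed $\sigma\ge1$, (4) gives $Q(G_\varepsilon/\sigma)\ge\sigma^{-2}Q(G_\varepsilon)\to\infty$. So $\sigma_\varepsilon\to\infty$.

By (5), $\int_\varepsilon^1rc(r)\,dr\le\sigma_\varepsilon\|G_\varepsilon/\sigma_\varepsilon\|_1\le\sigma_\varepsilon/b$. Since $\sup_{[-1,0]}Z<\infty$, Lemma 2 shows that $V^0_\varepsilon/\sqrt{\sigma_\varepsilon}$ is tight. By (6) and (7),
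$$\mathcal L^0_\varepsilon/\sigma_\varepsilon+J(G_\varepsilon/\sigma_\varepsilon)\to0\quad\text{in probability}. \tag{12}$$
Lemma 6 applies to $f_n=G_{\varepsilon_n}/\sigma_{\varepsilon_n}$ for any sequence $\varepsilon_n\downarrow0$. It shows that $(Z_0,\mathcal L^0_\varepsilon/\sigma_\varepsilon)$ is tight. It also shows that in every subsequential limit the second coordinate is a.s. nonzero on $\{Z_0>0\}$. This proves (b). ∎

### Part (c)

Under the moment assumption, $\mathbb EZ_0^2<\infty$, so $U^*\in L^2$. Equation (3) takes the form $dZ_t=dN_t+(\phi'(0)-bZ_t)\,dt$, where $N$ is a square-integrable martingale with $\mathbb E\,d\langle N\rangle_t=v\,dt$ for a constant $v>0$. Hence, for bounded $f$,
$$\big|\,\|J(f)\|_{L^2(\mathbb P)}-\sqrt v\,\|f\|_2\,\big|\le C\|f\|_1. \tag{13}$$

Suppose that $G\in L^2(0,1)$. Then $J(G_\varepsilon)$ is Cauchy in $L^2$ by (13). So is $V^0_\varepsilon$, by (5) and Lemma 2 with $K=\infty$.

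Suppose instead that $G\notin L^2(0,1)$. For every $\delta\in(0,1)$ we have $\|G_\varepsilon\|_1\le\sqrt\delta\,\|G_\varepsilon\|_2+G(\delta)$, so $\|G_\varepsilon\|_1=o(\|G_\varepsilon\|_2)$. Lemma 2 gives $\mathbb E[(V^0_\varepsilon)^2]\le C(1+\|G_\varepsilon\|_1)$. Therefore $\|\mathcal L^0_\varepsilon\|_{L^2(\mathbb P)}\sim\sqrt v\,\|G_\varepsilon\|_2\to\infty$. ∎

### Part (d)

If $(\star)$ fails, combine (12) with Lemma 6.

Suppose that $(\star)$ holds, and now put $\sigma_\varepsilon=\|G-G_\varepsilon\|_\psi$. We have
$$\mathcal L^0_\varepsilon-W_0=J(G-G_\varepsilon)+(V^0_\varepsilon-V^0).$$
The function $(G-G_\varepsilon)/\sigma_\varepsilon$ is nonincreasing and vanishes on $[\varepsilon,1]$, so Lemma 6 applies to it. It remains to show that $(V^0_\varepsilon-V^0)/\sigma_\varepsilon\to0$ in probability.

By Karamata's theorem, $c$ is regularly varying at $0$ with index $-1/(\alpha-1)$. By Lemma 1 this index exceeds $-2$. Lemma 2 and Fatou's lemma then show that $V^0_\varepsilon-V^0$ is, in probability, of order at most
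$$\Big(\int_0^\varepsilon rc(r)\,dr\Big)^{1/2}=\varepsilon^{\,1-\frac1{2(\alpha-1)}+o(1)}.$$
On the other hand, $G-G_\varepsilon\ge\varepsilon c(\varepsilon)/2$ on $(0,\varepsilon/2]$. So
$$\sigma_\varepsilon\ge\frac{\varepsilon c(\varepsilon)}{2\psi^{-1}(2/\varepsilon)}=\varepsilon^{\,1-\frac1{\alpha-1}+\frac1\alpha+o(1)}.$$
The first exponent exceeds the second by $\frac{2-\alpha}{2\alpha(\alpha-1)}>0$. ∎

## 6. Proof of Theorem 2(b) and (c)

### Part (b)

Here $\beta>0$, so $c(r)\le1/(\beta r)$ and part (a) applies with $\kappa=1$. By (3), $Z$ is locally Hölder continuous of every order less than $1/2$. Hence the continuous processes $U^s_\varepsilon$ in (6) converge locally uniformly. ∎

### Part (c)

Take the jointly measurable version of $W$ that equals $\lim_{\varepsilon\downarrow0}\mathcal L^s_\varepsilon$ where this limit exists and is finite, and equals $0$ elsewhere. Put $U^s=W_s-V^s$. Since $V$ is locally bounded, it suffices to study $U$.

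**Step 1: $U_\varepsilon\to U$ in $L^1_{\rm loc}$.** For each fixed $s$, almost surely,
$$U^s_\varepsilon-U^s=\int_{(s-\varepsilon,s)}\big(G(s-t)-G(\varepsilon)\big)\,dZ_t .$$
Let $I$ be a compact interval, $I^-=I+[-1,0]$ and $q_\varepsilon=K\int_0^\varepsilon\psi(G)\,dr$. On the event $\{\sup_{I^-}Z\le K\}$, (8) bounds the expected absolute value of the martingale part by $C(\sqrt{q_\varepsilon}+q_\varepsilon)$, uniformly in $s\in I$.

The absolute value of the remaining part, integrated over $s\in I$, is at most $\int_0^\varepsilon G\,dr$ times the total variation of $A$ on $I^-$. Thus $\int_I|U^s_\varepsilon-U^s|\,ds\to0$ in probability. Along a subsequence, this convergence holds a.s. for all $I$.

Put $Z^h_s=h^{-1}\int_s^{s+h}Z_t\,dt$. This function of $s$ is locally Lipschitz, and $\int_0^1rc(r)\,dr<\infty$ by (5). Average the definition of $U_\varepsilon$ and pass to the limit. We obtain, a.s. for all $s$ and all $h>0$,
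$$\frac1h\int_s^{s+h}U^t\,dt=\int_0^\infty c(r)\big(Z^h_{s-r}-Z^h_s\big)\,dr. \tag{14}$$

**Step 2: a maximum principle.** This step is deterministic. Let $\tau$ be a jump time of $Z$, and let $\Delta=Z_\tau-Z_{\tau-}>0$. Choose $\delta>0$ such that
$$Z\le Z_{\tau-}+\Delta/3\ \text{ on }[\tau-2\delta,\tau),\qquad Z\ge Z_{\tau-}+2\Delta/3\ \text{ on }[\tau,\tau+\delta].$$
For $h<\delta$, let $s_h$ maximise $Z^h$ on $[\tau-2\delta,\tau]$. Then $Z^h_{s_h}\ge Z^h_\tau\ge Z_{\tau-}+2\Delta/3$, while $Z^h\le Z_{\tau-}+\Delta/3$ on $[\tau-2\delta,\tau-h]$. So $s_h\in(\tau-h,\tau]$.

Evaluate (14) at $s=s_h$. The difference $Z^h_{s_h-r}-Z^h_{s_h}$ is nonpositive for $r\le\delta$, and is at most $-\Delta/3$ for $h\le r\le\delta$. The range $r>\delta$ contributes at most $\sup_{|t-\tau|\le\delta}\int_\delta^\infty c(r)Z_{t-r}\,dr<\infty$. Hence
$$\frac1h\int_{s_h}^{s_h+h}U^t\,dt\le C-\frac\Delta3\int_h^\delta c(r)\,dr .$$
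Since $\psi(\lambda)=O(\lambda^2)$ at infinity, $c(r)\ge1/(Cr)$ near $0$. So the right side tends to $-\infty$ as $h\downarrow0$. Therefore $W$ has essential infimum $-\infty$ on every neighbourhood of $\tau$.

**Step 3: other versions.** Let $(s_n)$ be i.i.d. with a positive density on $\mathbb R$, independent of the forest. Almost surely, for every open interval $I$ with rational endpoints,
$$\inf_{n:\,s_n\in I}W_{s_n}\le\operatorname*{ess\,inf}_I W.$$
By Fubini's theorem, some deterministic sequence $(s_n)$ has the same property. Every modification of $W$ agrees with $W$ a.s. on that sequence. This proves the first assertion.

Since $\pi+\nu\ne0$, the process $Z$ jumps in $(0,1)$ with positive probability. So $\mathbb P(\inf_{n:\,s_n\in(0,1)}W_{s_n}=-\infty)>0$. This probability depends only on the finite-dimensional distributions, and it vanishes for a càdlàg process. ∎

## 7. Proof of Theorem 3

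We follow the scheme of the proof of Lévy's modulus of continuity. Put $\rho_\varepsilon=\sqrt{\varepsilon\log(1/\varepsilon)}$ and
$$R(s,\varepsilon)=W_s-\mathcal L^s_\varepsilon=\int_{s-\varepsilon}^s\overline D(a,s)\,da,\qquad \overline D(a,s)=D(a,s)+c(s-a)(Z_a-Z_s).$$
In this model $c(r)\le1/(\beta r)$, and $rc(r)\to1/\beta$ as $r\downarrow0$. Also $|c'(r)|\le C/r^2$ for bounded $r$.

### Step 1: reduction to a grid

Fix $\gamma\in(0,1/4)$ and a compact interval $I$. We claim that, almost surely,
$$|R(s,\varepsilon)-R(s',\varepsilon')|\le Ch^{-2\gamma}(\sqrt h+\varepsilon) \tag{15}$$
whenever $h>0$, $s,s'\in I$, $\varepsilon,\varepsilon'\in[h,1]$ and $|s-s'|\vee|\varepsilon-\varepsilon'|\le h$.

Write $r=s-a$. Lemma 3 and the $(1/2-\gamma)$-Hölder continuity of $Z$ give, for $r\le2$,
$$|\overline D(a,s)|\le C(1+\Xi_a)\,r^{-1/2-\gamma}.$$
Apply Hölder's inequality with $1+\Xi\in L^{1/\gamma}_{\rm loc}$. It shows that the integral of $|\overline D(\cdot,s)|$ over any subinterval of $[s-2,s)$ of length at most $2h$ is at most $Ch^{1/2-2\gamma}$.

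This bound handles the change from $\varepsilon$ to $\varepsilon'$. When $s\le s'\le s+h$, it also handles the parts of $R(s,\varepsilon)-R(s',\varepsilon)$ near the endpoints of integration. What remains is
$$\int_{s-\varepsilon}^{s-h}\big(\overline D(a,s)-\overline D(a,s')\big)\,da .$$
Here $r\ge h$ and $0\le c(r)-c(s'-a)\le Ch/r^2$. Lemma 3 and the Hölder continuity of $Z$ give
$$\begin{aligned}|\overline D(a,s)-\overline D(a,s')|&\le C\,\Xi_a\,r^{-\gamma}\Big(1+\frac{\sqrt h}r\Big)+\frac{Ch}{r^2}\,r^{1/2-\gamma}+\frac{Ch^{1/2-\gamma}}r\\&\le C(1+\Xi_a)\,h^{-\gamma}\Big(1+\frac{\sqrt h}r\Big).\end{aligned}$$
The norm of $1+\sqrt h/r$ in $L^{1/(1-\gamma)}(h,\varepsilon)$ is at most $Ch^{-\gamma}(\varepsilon+\sqrt h)$. Hölder's inequality now proves (15).

For $\eta>0$, define
$$h_n=2^{-n(1+\eta)},\qquad \mathcal E_n=h_n\mathbb Z\cap[2^{-n},2^{1-n}],\qquad I_n=h_n\mathbb Z\cap I .$$
Take $\gamma$ small in (15). Replacing $(s,\varepsilon)\in I\times[2^{-n},2^{1-n}]$ by a nearest point of $I_n\times\mathcal E_n$ then changes $R$ by $o(2^{-n/2})$, uniformly. The grid has $O(2^{n(1+2\eta)})$ points.

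### Step 2: tail estimates

We use [3, Lemma 4.1], which states that $(Z_0,(M^0_{-r})_{r>0})$ and $(Z_0,(M_0^r)_{r>0})$ have the same law. Together with (F1), it shows that, given $Z_s=z$, the variable $R(s,\varepsilon)$ is a compensated Poisson integral of $\zeta\wedge\varepsilon$ with intensity $z\mathbb N$. So, for $\lambda\in\mathbb R$,
$$\log\mathbb E[e^{\lambda R(s,\varepsilon)}\mid Z_s=z]=z\int_0^\varepsilon\lambda(e^{\lambda r}-1)c(r)\,dr. \tag{16}$$
Take $\lambda=y\log(1/\varepsilon)/\rho_\varepsilon$, with $y\in\mathbb R$ fixed. Then $\lambda\varepsilon\to0$, and (16) equals $(1+o(1))\,(zy^2/\beta)\log(1/\varepsilon)$.

Apply the Gärtner–Ellis theorem along any sequences $\varepsilon_n\downarrow0$ and $z_n\to z>0$. For $x>0$ it gives
$$\mathbb P\big(\pm R(s,\varepsilon)>x\rho_\varepsilon\mid Z_s=z\big)=\varepsilon^{\beta x^2/(4z)+o(1)}, \tag{17}$$
uniformly for $z$ in compact subsets of $(0,\infty)$. Since (16) is nondecreasing in $z$, Chernoff's bound also gives
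$$\mathbb P\big(|R(s,\varepsilon)|>x\rho_\varepsilon,\ Z_s\le K\big)\le\varepsilon^{\beta x^2/(4K)+o(1)}. \tag{18}$$

### Step 3: upper bound

Let $x>2\sqrt{K/\beta}$, and choose $\eta>0$ with $1+2\eta<\beta x^2/(4K)$. The probabilities (18) are then summable over the grids $I_n\times\mathcal E_n$, $n\ge2$. By the Borel–Cantelli lemma and Step 1,
$$\limsup_{\varepsilon\downarrow0}\ \sup_{s\in I}|R(s,\varepsilon)|/\rho_\varepsilon\le x\quad\text{a.s. on }\{\max_IZ\le K\}. \tag{19}$$

### Step 4: lower bound

Fix a sign, and let $0<k<K$ and $0<x<2\sqrt{k/\beta}$. By (17), there is $\delta>0$ such that the conditional probability in (17) is at least $\varepsilon^{1-\delta}$ for all $z\in[k,K]$ and all small $\varepsilon$.

Choose points $s_1>\dots>s_m$ in $I$ with spacing $\varepsilon$, where $m\ge|I|/\varepsilon$. Define
$$E_j=\{Z_{s_j}\in[k,K],\ \pm R(s_j,\varepsilon)\le x\rho_\varepsilon\}.$$
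Up to a null set, $E_j\in\mathcal F_{s_j}$. The events $E_1,\dots,E_{j-1}$ depend only on the families at level $s_j$ and on the trees planted later. By (F1), they are conditionally independent of $E_j$ given $Z_{s_j}$. Also $\mathbb P(E_j\mid Z_{s_j})\le1-\varepsilon^{1-\delta}$. By induction,
$$\mathbb P(E_1\cap\dots\cap E_m)\le(1-\varepsilon^{1-\delta})^m\le\exp(-|I|\varepsilon^{-\delta}).$$
This is summable over $\varepsilon\in\bigcup_n\mathcal E_n$. By the Borel–Cantelli lemma and Step 1,
$$\liminf_{\varepsilon\downarrow0}\ \sup_{s\in I}\big(\pm R(s,\varepsilon)\big)/\rho_\varepsilon\ge x\quad\text{a.s. on }\{k\le Z\le K\text{ on }I\}. \tag{20}$$

### Conclusion

Almost surely, (19) and (20) hold simultaneously for all admissible rational $k,K,x$ and all intervals with rational endpoints. The process $Z$ is continuous, and it is positive at all rational times.

Let $I$ now be any compact interval of positive length. Apply (19) to rational intervals decreasing to $I$. Apply (20) to rational subintervals of $I$ on which $Z$ is close to $\max_IZ$. Both bounds tend to $2\sqrt{\max_IZ/\beta}$, which proves the theorem. ∎
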